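# Mirror bodies of unit volume can be almost invisible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plakhov asked whether a mirror body of given volume can have arbitrarily small visibility index. We prove that it can, in every dimension and for every index. We also find the order of magnitude of the optimum. For example, the infimum of the mean resistance of bodies of volume $V$ in a ball of radius $r$ in $\mathbb R^d$ is comparable to $V^2/r^{d+1}$. A prescribed object can be camouflaged with respect to the $k$th power of the deflection angle if and only if $k>1$. The proofs rest on a complete characterization of the weak limits of scattering laws of mirror bodies in a ball.

## 1. Introduction

Let $d\ge2$. A *body* is a compact subset of $\mathbb R^d$ with piecewise smooth boundary and finitely many components. Let $B_r$ be the closed ball of radius $r$ about the origin, $B=B_1$, $b_d=|B|$ and $S=S^{d-1}$.

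Write an oriented line as $\ell=(v,p)$, with $v\in S$ and $p\in v^\perp$. Lines carry the measure $d\mu=dv\,dp$ and the distance $|v-v'|+|p-p'|$. Let $\mathcal L$ be the set of lines meeting $B$.

For almost every $\ell$, a light ray arriving along $\ell$ reflects finitely many times from a body $D$ and leaves along a line $\ell^+$. Let $\theta\in[0,\pi]$ be the angle between the directions of $\ell$ and $\ell^+$. Given a continuous nondecreasing function $f$ with $f(0)=0$, the *visibility index* of $D$ is
$$\mathcal F_f(D)=\int f(\theta)\,d\mu .$$
For $f=1-\cos\theta$ this is the mean resistance in Newton's aerodynamic model. The problem of optimal camouflaging is to find
$$\Phi_f(\kappa)=\frac1{\mu(\mathcal L)}\inf\{\mathcal F_f(D): D\subset B,\ |D|=\kappa|B|\},\qquad 0<\kappa<1 .$$

### Previous results

No body is perfectly invisible [13]. Plakhov [12] introduced the index and proved $\Phi_f(\kappa)\gtrsim\kappa^{k+1}$ when $f(\theta)\sim c\theta^k$. He asked whether bodies of fixed volume can have index tending to zero.

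For the mean resistance, the best known orders of magnitude are those in Plakhov and Roshchina [14]:
$$\kappa^2\lesssim\Phi_f(\kappa)\lesssim\kappa^{(d-1)/d}.$$
The upper bound is that of a single ball. They repeat Plakhov's question. In June 2026, Karasev, Petrunin and Plakhov [7] proved that the ball minimizes the mean shadow at given volume, which solves the inelastic version of the problem. They record that for mirror bodies "it is not even known whether the infimum is positive".

Burdzy and Kulczycki [3] constructed almost invisible finite unions of segments in the plane with large shadows. These sets have zero area. The limiting reflection laws of rough *surfaces* were characterized by Plakhov [10, 11] and, in the plane, by Angel, Burdzy and Sheffield [1].

### New results

Let $\check f$ be the greatest convex minorant of $f$ on $[0,\pi]$.

**Theorem 1.** *There is a constant $C_d$ such that, for every $f$ and every $\kappa\in(0,1)$,*
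$$\check f\Big(\frac{b_d}{b_{d-1}}\,\kappa\Big)\le\Phi_f(\kappa)\le\check f\big(\min\{C_d\kappa,\pi\}\big).$$
*Moreover, for every sufficiently large $r$ and every $\eta>0$ there is a body $D\subset B_r$ of volume $1$ with*
$$\mu\{\ell:\operatorname{dist}(\ell,\ell^+)\ge\eta\}\le C_d/r .$$

Since $\check f(t)\le tf(\pi)/\pi$, scaling shows that the infimum of $\mathcal F_f$ over bodies of volume $1$ in $B_r$ is $O(1/r)$. So the answer to Plakhov's question is yes, for every $f$.

If $f(\theta)\sim c\theta^k$, then $\Phi_f(\kappa)\asymp\kappa^{\max(k,1)}$. In particular, the quadratic lower bound of [14] has the correct order.

The bodies in Theorem 1 are finely dispersed. The next result concerns hiding a given object.

**Theorem 2.** *(a) If $f(\theta)=o(\theta)$ as $\theta\to0$, then every bounded set is contained in bodies with arbitrarily small $\mathcal F_f$. This applies to the mean resistance.*

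*(b) If $f(\theta)=\theta$, then every body containing a ball has index at least that of the ball.*

The constructions use the following characterization. A *law* is a measure $\nu$ on $\mathcal L\times\mathcal L$ that has both marginals equal to $\mu$ and is invariant under $(\ell,\ell')\mapsto(-\ell',-\ell)$. Here $-\ell$ is the reversed line. A body $D\subset B$ has the law $\nu_D$, the distribution of $(\ell,\ell^+)$. Let $\operatorname{in}(\ell)$ and $\operatorname{out}(\ell)$ be the points where $\ell$ enters and leaves $B$, and let $d\lambda=dx\,dv$ on $\mathbb R^d\times S$.

A *metric* is a continuous function $F(x,w)$ on $B\times\mathbb R^d$ that is a norm in $w$. For an open set $G$, let $d_{F,G}(x,y)$ be the infimum of $\operatorname{len}_F\gamma=\int F(\gamma,\dot\gamma)$ over Lipschitz paths from $x$ to $y$ in $B\setminus G$.

**Theorem 3.** *Let $G$ be an open set, possibly empty, whose closure lies in the interior of $B$. For a law $\nu$, the following are equivalent.*

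*(i) There are bodies $D_n\subset B$ such that $\nu_{D_n}\to\nu$ weakly and each compact subset of $G$ lies in $D_n$ for all large $n$.*

*(ii) For every metric $F$,*
$$\int d_{F,G}\big(\operatorname{in}(\ell),\operatorname{out}(\ell')\big)\,d\nu(\ell,\ell')\le\int_{B\times S}F\,d\lambda. \tag{1}$$

**Corollary 4.** *In the plane, a law $\nu$ is a weak limit of laws of bodies in $B$ if and only if, for every arc $I\subset\partial B$,*
$$\nu\{\operatorname{in}(\ell)\in I,\ \operatorname{out}(\ell')\notin I\}\le 2\times(\text{length of the chord of }I).$$

For $d\ge3$ all our bodies can be taken connected. This is impossible in the plane, where connected bodies of given area have mean resistance bounded away from zero [11, Theorem 6.1].

We do not find the best constant $C_d$ or estimate the number of mirrors. We also do not settle the conjecture that the *exactly* invisible rays among those hitting a body have measure zero.

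### Conventions and outline

On a hypersurface with normal $n$, the measure $\mu$ becomes the *flux* measure $|v\cdot n|\,dx\,dv$. The *traffic* of a measure $P$ on unit-speed paths is the measure
$$\varphi\mapsto\iint\varphi(\gamma(s),\dot\gamma(s))\,ds\,dP(\gamma)$$
on $\mathbb R^d\times S$. A measure on paths is *reversible* if it is invariant under reversal of orientation.

We use the standard facts that billiard maps are reversible, symplectic and flux-preserving. Straight lines weighted by $\mu$ have traffic $\lambda$. Billiard trajectories weighted by $\mu$ have traffic at most $\lambda$ restricted to the complement of the body (Santaló's inequality).

Section 2 constructs a set of volume comparable to $\varepsilon$ that light of intensity $1-\varepsilon$ can bypass, in the sense of (1). Section 3 deduces Theorems 1 and 2 and Corollary 4 from this construction and Theorem 3. Sections 4–6 prove Theorem 3.

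## 2. A set of positive volume that light can bypass

The planar construction is an iterated laminate, in the spirit of the staircase laminates of [4]. Each lamination halves both the hidden area and the loss of intensity. It fails to halve the loss for a narrow set of directions, and we arrange that each direction is exceptional at most once.

**Lemma 5.** *There is an absolute constant $c>0$ with the following property. For every $\varepsilon\in(0,1)$ and every square $Q\subset\mathbb R^2$, there are a triangulation of $Q$, a union $G_Q$ of its open triangles with $|G_Q|\ge c\varepsilon|Q|$, and a continuous family of continuous functions $g_u$, $u\in S^1$, affine on each triangle, such that*

- *$g_u(y)=u\cdot y$ on $\partial Q$;*
- *$\nabla g_u=0$ on $G_Q$;*
- *on every triangle, for every seminorm $h$ on $\mathbb R^2$,*
$$(1-\varepsilon)\int_{S^1}h(\nabla g_u)\,du\le\int_{S^1}h(u)\,du. \tag{2}$$

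*Proof.* Every seminorm on the plane has the form $h(a)=\int|a\cdot w|\,d\sigma(w)$ with $\sigma\ge0$. So it suffices to prove (2) for $h(a)=|a\cdot w|$.

**Step 1: polygons.** Identify a list $A=(a_1,\dots,a_N)$ of plane vectors with a linear map $\mathbb R^2\to\mathbb R^N$. Put $Z(A)=\sum_j[-a_j,a_j]$. This polygon has support function $\sum_j|a_j\cdot w|$. Every origin-symmetric convex polygon, possibly degenerate, has this form. We claim that
$$Z(A')\subset Z(A)\iff A'=\Theta A\ \text{ for a matrix }\Theta\text{ with }\sum_i|\Theta_{ij}|\le1\text{ for all }j. \tag{3}$$
The implication $\Leftarrow$ is the triangle inequality. For the converse, the lists $\Theta A$ form a compact convex set. Its support function at $(w_i)$ is $\sum_jh(a_j)$, where $h(a)=\max_i|w_i\cdot a|$. The representation of seminorms gives
$$\sum_iw_i\cdot a_i'\le\sum_ih(a_i')\le\sum_jh(a_j).$$
Hence $A'$ belongs to this set.

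Let $\mathbb D$ be the closed unit disc. Fix $R>1$ and a symmetric convex polygon $\Pi$ with $\mathbb D\subset\Pi\subset\operatorname{int}R\mathbb D$.

Say that a symmetric convex polygon $Z\subset\Pi$ *hides the fraction* $\alpha$ if the following holds. For every list $A$ with $Z(A)\subset Z$, every convex polygon $\Omega$ and every $\alpha'<\alpha$, there is a continuous map $g$ on $\Omega$, affine on the triangles of a finite triangulation, with
$$g=A\ \text{ on }\partial\Omega,\qquad Z(Dg)\subset R\mathbb D,\qquad|\{Dg=0\}|\ge\alpha'|\Omega|.$$
By (3), it suffices to check this for one list with $Z(A)=Z$, since $g$ can be replaced by $\Theta g$. The polygon $\{0\}$ hides the fraction $1$.

**Step 2: lamination.** For a unit vector $n$ and $0<t<1$, put
$$T_{n,t}Z=\{tq+(1-t)b:\ q\in Z,\ b\in\Pi,\ q-b\in\mathbb Rn\}.$$
This is a symmetric convex polygon between $Z$ and $\Pi$. We show that if $Z$ hides $\alpha$, then $T_{n,t}Z$ hides $t\alpha$.

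Take $n$ vertical and let $Z'=\Pi\cap(Z+\mathbb Rn)$. Cut the upper boundaries of $Z$ and $Z'$ at the same abscissas, including those of all vertices. For each polygon, list half of each resulting edge vector, followed by half of the vertical side, which may be zero. The two lists $A_1,A_2$ satisfy
$$Z(A_1)=Z,\qquad Z(A_2)=Z',\qquad A_1-A_2=a\otimes n$$
for some $a\in\mathbb R^N$. The list $A=tA_1+(1-t)A_2$ satisfies $Z(A)=T_{n,t}Z$.

Let $s\ge0$ be a periodic sawtooth function with minimum $0$, having slope $1-t$ on a fraction $t$ of its period and slope $-t$ elsewhere. Set
$$g(y)=Ay+a\min\{s(n\cdot y),\ \tau\operatorname{dist}(y,\partial\Omega)\}.$$
Then $Dg$ equals $A_1$, equals $A_2$, or is within $O(\tau)$ of $A$. So $Z(Dg)\subset R\mathbb D$ for small $\tau>0$. As the period tends to zero, the fraction of $\Omega$ on which the first term of the minimum is active and has slope $1-t$ tends to $t$. There $Dg=A_1$. On each triangle of that region, insert the map given by the hypothesis on $Z$, plus a constant. This proves the claim.

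**Step 3: iteration.** Put $\beta_k=\beta2^{-k/4}$ for $k\ge1$. For a small absolute constant $\beta\in(0,1)$, we can choose unit vectors $n_k$ such that the sets
$$I_k=\{u\in S^1:|u\cdot n_k|<\beta_k\}$$
are pairwise disjoint. Put $\delta=\beta^2/6$ and $t=\delta/8$. With $e_1,e_2$ the standard basis, define
$$Z_0=T_{e_2,t}T_{e_1,t}\{0\},\qquad Z_k=T_{n_k,1/2}Z_{k-1}.$$
Then $Z_M$ hides $t^2\,2^{-M}$. Also $Z_0\supset(1-t)\mathbb D$, by the decomposition $(x,y)=t(x,0)+(1-t)(x,y/(1-t))$. We claim that
$$Z_M\supset\sqrt{1-\delta2^{-M}}\;\mathbb D. \tag{4}$$

Fix $u\in S^1$ and put $q_M=\sqrt{1-\delta2^{-M}}\,u$. Define $q_{M-1},\dots,q_0\in\mathbb D$ as follows.

- If $u\in I_k$, put $q_{k-1}=q_k$. This happens at most once.
- Otherwise put $q_{k-1}=2q_k-b$, where $b$ is the nearer endpoint of the chord of $\mathbb D$ through $q_k$ parallel to $n_k$.

In both cases $q_{k-1}\in Z_{k-1}$ implies $q_k\in Z_k$. It therefore suffices to show that $|q_0|\le1-t$.

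Put $p_k=1-|q_k|^2$ and $r_k=|q_{k-1}-q_k|$. In the second case, let $l$ be the half-length of the chord and $s=|q_k\cdot n_k|$. Then $p_k=l^2-s^2$, and
$$r_k=l-s\le\frac{p_k}{2s},\qquad p_{k-1}=l^2-(2s-l)^2=2p_k-2r_k^2 .$$
In particular $p_k\le\delta2^{-k}$ for all $k$.

We show by descending induction that $r_k\le p_k/\beta_k$. If this holds for all larger indices, then
$$|q_k-u|\le\delta2^{-M}+\sum_{j>k}\frac\delta\beta2^{-3j/4}\le\frac{3\delta}\beta2^{-3k/4}\le\frac{\beta_k}2 .$$
So $s\ge\beta_k/2$ when $u\notin I_k$, which completes the induction.

At every step but at most one, we therefore have
$$p_{k-1}\ge2p_k\big(1-p_k/\beta_k^2\big)\ge2p_k\big(1-\tfrac16\,2^{-k/2}\big).$$
The product of the last factors over $k\ge1$ is at least $1/2$. Hence $p_0\ge\delta/4$ and $|q_0|\le1-\delta/8$. This proves (4).

**Step 4: conclusion.** Choose $M$ with $\varepsilon/4<2^{-M}\le\varepsilon/2$. Then $Z_M$ contains $(1-\varepsilon/2)\mathbb D$ and hides more than $t^2\varepsilon/4$, whatever the value of $R>1$.

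Let $u_j=(\cos j\Delta,\sin j\Delta)$ with $\Delta=\pi/N$, and let $\omega=(1-\varepsilon/2)\sin(\Delta/2)$. For $A=(\omega u_1,\dots,\omega u_N)$, the polygon $Z(A)$ is a regular $2N$-gon inscribed in $(1-\varepsilon/2)\mathbb D$. Take the corresponding map $g$ on $Q$, and define $g_{\pm u_j}=\pm g_j/\omega$.

For $u=\alpha u_j+\alpha'u_{j+1}$ with $\alpha,\alpha'\ge0$, put $g_u=\alpha g_{u_j}+\alpha'g_{u_{j+1}}$. Each coefficient has integral $\tan(\Delta/2)$ over the arc from $u_j$ to $u_{j+1}$. Thus
$$\int_{S^1}|\nabla g_u\cdot w|\,du\le\frac{4\tan(\Delta/2)}\omega\sum_{j=1}^N|\nabla g_j\cdot w|\le\frac{4R|w|}{(1-\varepsilon/2)\cos(\Delta/2)}.$$
Since $\int|u\cdot w|\,du=4|w|$, we obtain (2) by taking $R$ close to $1$ and $N$ large. ∎

Write $\mathbb R^d=\mathbb R^2\times\mathbb R^{d-2}$. Let $\mathcal C_\eta$ be the set of oriented chords $[x,x']$ of $B_{1/2}$ whose unit direction has a projection to $\mathbb R^2$ of length at least $\eta$. We measure chords by $\mu$.

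**Proposition 6.** *There is $c_d>0$ such that, for all $\varepsilon,\eta\in(0,1)$, some open set $G\subset B_{1/4}$ with $|G|>c_d\varepsilon$ satisfies*
$$(1-\varepsilon)\int_{\mathcal C_\eta}d_{F,G}(x,x')\,d\mu\le\int_{B_{1/2}\times S}F\,d\lambda$$
*for every metric $F$.*

*Proof.* Tile the plane by squares $Q$ of side $\tau$, and apply Lemma 5 with $\varepsilon/2$ in each. Let $G$ be the part of $\bigcup_Q G_Q\times\mathbb R^{d-2}$ in the interior of $B_{1/4}$. For small $\tau$ it has the required volume. Below, $H$ denotes a Borel function of position and velocity that is a seminorm in the velocity, is bounded on unit vectors, and has bounded support in position.

**Planar detours.** Suppose $t$ is not a value of $g_u$ at a vertex. Then $\{g_u=t\}$ is a compact polygonal one-manifold that misses $G_Q$, and its boundary is $\partial Q\cap\{u\cdot y=t\}$. So if the line $l=\{u\cdot y=t\}$, oriented by $u^\perp$, meets $Q$, the level set contains an arc $\gamma_l$ with the same ends as $l\cap Q$. The coarea formula and (2) give
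$$\int\operatorname{len}_H\gamma_l\,d\mu(l)\le\int_{S^1}\int_QH(y,\nabla^\perp g_u)\,dy\,du\le\frac1{1-\varepsilon/2}\int_{Q\times S^1}H\,d\lambda. \tag{5}$$

**Lifting, for $d\ge3$.** Write a direction as $v=(\rho u,\zeta)$, with $u\in S^1$, $|\zeta|<1$ and $\rho=\sqrt{1-|\zeta|^2}$. Then $dv=du\,d\zeta$. A line crossing the column $Q\times\mathbb R^{d-2}$ is determined by its projection $l$, by $\zeta$, and by the last $d-2$ coordinates $z_0$ of its entry point. In these coordinates $d\mu=\rho\,d\mu(l)\,dz_0\,d\zeta$.

Parametrize $\gamma_l$ by arclength, and let $a\le1$ be the length of $l\cap Q$ divided by that of $\gamma_l$. Replace the crossing of the column by the detour
$$s\mapsto(\gamma_l(s),\ z_0+as\zeta/\rho),$$
which has the same ends. Put
$$\Psi(y;w,a)=\iint H\big((y,z),(\rho w,a\zeta)\big)\,dz\,d\zeta .$$
The total $H$-length of these detours is $\iint\Psi(\gamma_l;\dot\gamma_l,a)\,ds\,d\mu(l)$.

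The function $\Psi$ is a seminorm in $(w,a)$ and is even in $a$. Hence it is nondecreasing in $a\ge0$, and $\Psi(y;w,|w|)$ is a seminorm in $w$. Apply (5) to this seminorm and sum over $Q$. If $\Gamma_\ell$ denotes the line $\ell$ with every crossing replaced by its detour, we obtain
$$\int\operatorname{len}_H\Gamma_\ell\,d\mu(\ell)\le\frac1{1-\varepsilon/2}\int H\,d\lambda. \tag{6}$$
For $d=2$ this follows directly from (5).

**Localization.** Let $\chi:\mathbb R^d\to[0,1]$ be continuous, equal to $1$ on $B_{1/3}$ and to $0$ outside $B_{2/5}$. For a chord in $\mathcal C_\eta$, each crossing together with its detour has diameter $O(\tau/\eta)$. Use each detour with probability equal to the value of $\chi$ at its first point.

For small $\tau$, the resulting random path joins the ends of the chord, stays in $B_{1/2}$ and avoids $G$. Set $F=0$ outside $B_{1/2}$. The expected $F$-length of the path is at most
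$$\operatorname{len}_{(\chi+\delta)F}\Gamma_\ell+\operatorname{len}_{(1-\chi+\delta)F}\,\ell ,$$
where $\delta\to0$ as $\tau\to0$, independently of $F$. By (6), the integral of this over $\ell$ is at most
$$\frac{1+2\delta}{1-\varepsilon/2}\int_{B_{1/2}\times S}F\,d\lambda.$$
Take $\tau$ small enough. ∎

## 3. Consequences of Theorem 3

**Lemma 7.** *Let a law $\nu$ be the distribution of the incoming and outgoing lines of a reversible measure on paths, which run in $B$ from $\operatorname{in}(\ell)$ to $\operatorname{out}(\ell')$. Suppose that the paths are straight inside $B_{1/2}$, and that their traffic is at most $\lambda$ in $B$ and at most $(1-\varepsilon)\lambda$ in $B_{1/2}$. Then, for every $0<V\le c_d\varepsilon$, the law $\nu$ is a weak limit of laws of bodies in $B$ of volume $V$.*

*Proof.* Whenever a path uses a chord of $B_{1/2}$ outside $\mathcal C_\eta$, replace it by immediate reversal at its entry point, so that $\ell'=-\ell$. This gives laws $\nu_\eta$ that converge to $\nu$ as $\eta\to0$.

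Let $G$ be given by Proposition 6. The reversed rays contribute nothing to the left side of (1). On the remaining paths, the parts outside $B_{1/2}$ have total $F$-length at most $\int_{(B\setminus B_{1/2})\times S}F\,d\lambda$. The chords are used with measure at most $(1-\varepsilon)\mu$. The triangle inequality and Proposition 6 give (1) for $\nu_\eta$ and $G$.

Theorem 3 now provides approximating bodies of volume greater than $V$. Removing finitely many disjoint small balls from their interiors reduces the volume to $V$ and does not change the scattering. ∎

### Proof of Theorem 1

**Upper bound.** We imitate a weak diverging lens. Fix a smooth function $\chi:\mathbb R^d\to[0,1]$ that equals $1$ on $B_{1/2}$ and is supported in the interior of $B$. The rays in a medium of refractive index $n=1-\varepsilon\chi$ satisfy
$$\dot x=v,\qquad\dot v=\nabla\log n-(v\cdot\nabla\log n)v.$$
This flow is reversible. It preserves $n^{d-1}\lambda$, because the field $v\mapsto w-(v\cdot w)v$ on $S$ has divergence $-(d-1)v\cdot w$.

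The rays have curvature $O(\varepsilon)$. So for a sufficiently large constant $C_0$ and all $0\le\varepsilon\le\pi/C_0$, every ray leaves $B$ within length $3$ and is deflected by at most $C_0\varepsilon$. In $B_{1/2}$ the rays are straight and have traffic at most $(1-\varepsilon)\lambda$. Elsewhere their traffic is at most $\lambda$.

Given $t\in(0,\pi]$, choose $t_1,t_2\in[0,\pi]$ and $\alpha\in[0,1]$ with
$$t=\alpha t_1+(1-\alpha)t_2,\qquad\check f(t)=\alpha f(t_1)+(1-\alpha)f(t_2).$$
Mix the two families of rays with $\varepsilon=t_1/C_0$ and $\varepsilon=t_2/C_0$, using the weights $\alpha$ and $1-\alpha$. The resulting law has $\int f(\theta)\,d\nu\le\mu(\mathcal L)\check f(t)$ and satisfies the hypotheses of Lemma 7 with $\varepsilon=t/C_0$.

Taking $t=C_d\kappa$ with $C_d\ge C_0b_d/c_d$ proves the upper bound when $C_d\kappa\le\pi$. Otherwise the bound is trivial, since $\check f(\pi)=f(\pi)$.

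**The last assertion.** Mix straight lines, with weight $1-\varepsilon$, and immediate reversal at the entry point, with weight $\varepsilon$. Apply Lemma 7 with $V=r^{-d}$ and $\varepsilon=V/c_d$. We obtain a body for which the lines with $\operatorname{dist}(\ell,\ell^+)\ge\eta/r$ have measure at most $2\varepsilon\mu(\mathcal L)$. Dilate it by $r$. This multiplies $\mu$ by $r^{d-1}$, so the exceptional set has measure $O(1/r)$.

**Lower bound.** As in [12, 14], we start from Santaló's inequality. Let $\xi=\operatorname{in}(\ell)$ and $\xi^+=\operatorname{out}(\ell^+)$, and let $v,v^+$ be the two directions. The length of the trajectory in $B$ is at least
$$(\xi^+-\xi)\cdot v\ge\xi^+\cdot v^+-\xi\cdot v-\theta .$$
The terms $\xi^+\cdot v^+$ and $-\xi\cdot v$ are the half-lengths of the chords $\ell^+\cap B$ and $\ell\cap B$. Their integrals add up to $|S||B|$. Therefore
$$|S|(|B|-|D|)\ge|S||B|-\int\theta\,d\mu .$$
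Since $\mu(\mathcal L)=|S|b_{d-1}$, the mean of $\theta$ over $\mathcal L$ is at least $\kappa b_d/b_{d-1}$. Apply Jensen's inequality to the convex nondecreasing function $\check f$. ∎

### Proof of Theorem 2

(a) Let $a=\rho^{d-1}$, where $\rho>0$ is small. The parameter $u=|p|^{d-1}$ of a line in $\mathcal L$ is uniformly distributed on $[0,1]$.

If $u<1-a$, refract the line at its entry point, within its plane through the origin, onto the chord with parameter $u+a$. At the exit, refract it back to parameter $u$. If $u\ge1-a$, reflect the line specularly from $\partial B$.

At a point of $\partial B$, flux is Lebesgue measure in the tangential component of the velocity, and this component has length $|p|$. So the refractions preserve flux, and we have defined a law $\nu$. Each chord of $B$ missing $B_\rho$ is used exactly once, and no other chord is used. Hence (1) holds with $G=\operatorname{int}B_\rho$.

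The deflection is $\theta=g(u+a)-g(u)$, where
$$g(u)=2\arcsin\big(\min\{u,1\}^{1/(d-1)}\big).$$
Thus $\int_0^1\theta\,du\le\pi a$, and $\max\theta\to0$ as $\rho\to0$. It follows that $\int f(\theta)\,d\nu=o(\rho^{d-1})$. Theorem 3 gives bodies containing $B_{\rho/2}$ with index $o(\rho^{d-1})$. For any fixed $R$, their dilates by $2R/\rho$ contain $B_R$ and have index $o(1)$.

(b) By translation and scaling, assume $B_\rho\subset D\subset B$. For $e\in S$, let $N(e)$ be the measure of the lines for which $v\cdot e$ and $v^+\cdot e$ have opposite signs.

Count the crossings of the hyperplane $e^\perp$ by the complete trajectories coming from $\mathcal L$. Outside $B$, these trajectories occupy the same phase points as the straight lines of $\mathcal L$. Inside $B$, they use each phase point at most once and miss $B_\rho$. Almost every straight line crosses $e^\perp$ once. So the total measure of crossings is at most $\mu(\mathcal L)-2b_{d-1}^2\rho^{d-1}$, the second term being the flux through $e^\perp\cap B_\rho$.

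Almost every trajectory not counted by $N(e)$ crosses $e^\perp$. Hence $N(e)\ge2b_{d-1}^2\rho^{d-1}$. A random hyperplane separates $v$ from $v^+$ with probability $\theta/\pi$, so averaging over $e$ gives
$$\mathcal F_f(D)\ge2\pi b_{d-1}^2\rho^{d-1}=|S|\int_{|p|<\rho}2\arccos\frac{|p|}\rho\,dp=\mathcal F_f(B_\rho).\qquad∎$$

### Proof of Corollary 4

This is a continuous analogue of the Okamura–Seymour theorem [8]. A trajectory from $I$ to its complement crosses the chord of $I$ in a specified direction. The available flux is twice the length of the chord. The inequality passes to weak limits because the entry and exit points have fixed atomless distributions.

Conversely, let $F$ be a metric and $d_F=d_{F,\emptyset}$. Divide the circle into short arcs, and choose points $x_1,\dots,x_N$ in them in cyclic order. With indices modulo $N$, put
$$w_{ij}=d_F(x_i,x_j)+d_F(x_{i+1},x_{j+1})-d_F(x_i,x_{j+1})-d_F(x_{i+1},x_j).$$
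For $i<j$ we have $w_{ij}\ge0$, because a path from $x_i$ to $x_j$ meets every path from $x_{i+1}$ to $x_{j+1}$. By telescoping, $2d_F(x_a,x_b)$ is the sum of $w_{ij}$ over the pairs $i<j$ for which exactly one of $a,b$ lies in $\{i+1,\dots,j\}$.

The law $\nu_\emptyset$ of straight lines attains equality in every arc condition. Refining the division therefore gives
$$\int d_F\,d\nu\le\int d_F\,d\nu_\emptyset\le\int_{B\times S}F\,d\lambda.$$
Apply Theorem 3 with $G=\emptyset$. ∎

## 4. A wall with a prescribed reflection rule

We now begin the proof of Theorem 3. The use of small apertures, with mirrors nested at different scales behind them, comes from [1, 11]. We prove the version we need in all dimensions.

Write points of $\mathbb R^d$ as $(y,z)\in\mathbb R^{d-1}\times\mathbb R$. Let $U$ be the open unit ball of $\mathbb R^{d-1}$, and put $v(p)=(p,\sqrt{1-|p|^2})$ for $p\in U$. A ray *enters at* $(y,p)$ if it crosses $\{z=0\}$ at $y$ with velocity $-v(p)$. It *leaves at* $(y,p)$ if it crosses there with velocity $v(p)$. In these coordinates, flux is $dy\,dp$.

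**Lemma 8.** *Let $\Omega\subset\mathbb R^{d-1}$ be bounded and open, and let $O$ be a neighbourhood of $\Omega\times\{0\}$ in $\{z\le0\}$. Let $A_1,A_1',\dots,A_N,A_N'$ be disjoint measurable subsets of $\Omega\times U$. Suppose that the sections of $A_i$ and $A_i'$ over almost every $y$ have equal measure.*

*Then for every $\eta>0$ there is a body $M\subset O\cap\{z<0\}$ such that, apart from a set of measure at most $\eta$, every ray entering in $A_i$ stays in $O$ until it leaves in $A_i'$. These excursions and the components of $M$ have diameter less than $\eta$.*

*Proof.* Approximate the sets in measure by disjoint finite unions of cells of a fine product grid, with closures in $\Omega\times U$. Over each grid cube in $\Omega$, discard surplus cells and pair off the remaining cells of the approximations of $A_i$ and $A_i'$. By the hypothesis on sections, the discarded measure is at most the approximation error.

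The return map of any body is injective and preserves measure. So it suffices to treat the case where $\Omega$ is a cube and
$$A_i=\Omega\times U_i,\qquad A_i'=\Omega\times(U_i+c_i),$$
with all the $U_i$ and $U_i+c_i$ disjoint open cubes whose closures lie in $U$. Choose an open ball $U_0\subset U$ disjoint from these cubes. For $V\subset U$, let $C(V)$ be the cone $\{-tv(p):p\in V,\ t>0\}$.

**Step 1: three mirrors.** Fix $p_0\in U_i$. Take the unit vectors $x_1=-v(p_0)$ and $x_3=-v(p_0+c_i)$, and a unit vector $x_2\in C(U_0)$. We construct small smooth mirrors at $x_1,x_2,x_3$ such that every ray entering at $(0,p)$, with $p$ near $p_0$, leaves at $(0,\psi(p))$, where
$$\psi(p_0)=p_0+c_i,\qquad D\psi(p_0)=I.$$

Suppose $|\nabla\phi|=|\nabla\tilde\phi|=1$ near a point where the two gradients differ. Then the level surface of $\phi-\tilde\phi$ through that point reflects the gradient lines of $\phi$ into those of $\tilde\phi$.

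At $x_1$, take $\phi=|x|$. Let $\tilde\phi$ be the signed distance from a hypersurface through $x_1$ with normal pointing towards $x_2$. Its Hessian $H_1$ on the tangent space is an arbitrary symmetric operator. Along $[x_1,x_2]$, infinitesimal transverse displacements of the rays are multiplied by
$$T_1=I+|x_2-x_1|H_1,$$
which is also an arbitrary symmetric operator. If $T_1$ is invertible, the rays near $x_2$ are again the gradient lines of a smooth function with unit gradient.

Repeat the construction at $x_2$, with an arbitrary invertible symmetric operator $T_2$. At $x_3$, take $\tilde\phi=-|x|$, so that the rays return exactly to the origin.

At each reflection, transverse displacements undergo an isometry determined by the polygon $0x_1x_2x_3$ alone. Using these isometries as identifications, we have $D\psi(p_0)=L'T_2T_1L$ with fixed invertible maps $L,L'$. By a theorem of Frobenius (see [2]), every real square matrix is a product of two real symmetric matrices. So we can arrange $D\psi(p_0)=I$.

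The local return map $(y,p)\mapsto(y',p')$ satisfies $dy'\wedge dp'=-dy\wedge dp$, and $y'=0$ when $y=0$. Consequently
$$\partial y'/\partial y=-(D\psi)^{-\mathsf T}\quad\text{at }y=0. \tag{7}$$

**Step 2: one aperture.** Fix a small $\varepsilon>0$. By Vitali's covering theorem, choose finitely many disjoint closed balls $V_j$, each in some $U_i$, that cover all but measure $\varepsilon$ of $\bigcup_{i\ge1}U_i$. Choose them so small that the triple of mirrors associated with the centre of $V_j$ has two properties:

- $\|D\psi_j-I\|\le\varepsilon$ on $V_j$;
- the rays entering at $(0,p)$, $p\in V_j$, meet the triple only at the three intended reflections, the second of which lies in $C(U_0)$.

Let $V_j^*$ be the concentric closed ball with $1-2\varepsilon$ times the radius. Then $\psi_j(V_j^*)\subset\operatorname{int}(V_j+c_i)$. Trim the three mirrors to discs slightly larger than the parts used by $V_j^*$. They now lie in $C(V_j)$, $C(U_0)$ and $C(V_j+c_i)$ respectively.

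Dilate the triples about the origin by rapidly increasing factors, so that each triple and the segments between its mirrors lie in their own spherical shell. The maps $\psi_j$ do not change. The radial segments of a triple lie in cones containing no other mirror. So the triples do not interfere. Thicken each mirror slightly on its back side to make it a body.

By compactness and (7), the following holds for all small $\rho$, with $C$ depending only on $d$. A ray entering with $|y|_\infty\le(1-C\varepsilon)\rho$ and $p\in V_j^*$ leaves with $|y'|_\infty\le\rho$ and $p'\in U_i+c_i$. Thus the required rule holds on the aperture $[-\rho,\rho]^{d-1}$, with relative error $O(\varepsilon)$.

**Step 3: packing.** Let $Z$ be the union of the aperture, the mirrors and these excursions. It is compact and meets $\{z=0\}$ exactly in the aperture. We place disjoint small homothetic copies of $Z$ in $O\cap(\Omega\times\mathbb R)$, with their apertures in $\Omega$.

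After finitely many copies have been placed, the uncovered part of $\Omega$ is open. Any compact subset of it has positive distance from those copies. Using a fine grid, we can therefore add finitely many copies whose apertures cover a fixed fraction of the uncovered part. This fraction depends only on $Z$. After finitely many rounds, the uncovered area is as small as we wish. Let $M$ be the union of all the mirrors. ∎

## 5. From families of paths to mirrors

A *route* is an oriented polygonal line with at least one vertex, whose first and last edges are half-lines. A *plan* is a finite reversible measure on routes with a bounded number of vertices. Its *end distribution* is the joint distribution of the first and last lines.

Let $W$ be a finite union of boxes. A plan is a *$W$-plan* if

- all vertices lie in open faces of $W$;
- the edges are transverse to these faces and otherwise miss $W$;
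- the measure counting the departures $(x,v)$ from vertices is at most the flux measure on $\partial W$.

No reflection law is imposed at the vertices. Write $K^\sigma$ for the closed $\sigma$-neighbourhood of $K$.

**Proposition 9.** *Let $P$ be a $W$-plan whose routes stay at distance at least $2\sigma>0$ from a compact set $K$. Then there are bodies $D_n$ with $K^{\sigma/2}\subset D_n\subset W\cup K^\sigma$, and sets $E_n$ of lines meeting $D_n$, such that the distribution of $(\ell,\ell^+)$ over $\ell\in E_n$ converges weakly to the end distribution of $P$.*

*Proof.* Let $Y$ be the disjoint union of the open faces of $W$ and a sphere of points at infinity. A route is a finite sequence in $Y$, and an edge is a pair $(x,y)\in Y^2$.

Flux on edges has the form $J(x,y)\,dx\,dy$, with $J$ symmetric. If two finite points see each other in direction $v$, then
$$J(x,y)=|n_x\cdot v|\,|n_y\cdot v|\,|x-y|^{1-d}. \tag{8}$$
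If $y$ is a point at infinity visible from $x$, then $J=n_x\cdot y$. Pairs that do not represent an edge have $J=0$. By hypothesis and reversibility, the measure counting the edges of $P$ is at most $J\,dx\,dy$.

Partition $Y$ into finitely many small cells, each contained in one face or in the sphere at infinity. Let $P_\omega$ be the part of $P$ that follows a given sequence of cells $\omega$. Write $g_{\omega,s}J$ for the density of the $s$th edge under $\frac12P_\omega$.

Consecutive cells are distinct. For two cells $X,X'$, collect all the functions $g_{\omega,s}$ for edges from $X$ to $X'$, together with the transposes of those for edges from $X'$ to $X$. This gives finitely many nonnegative functions on $X\times X'$ with sum at most $1$.

We claim that these functions can be replaced by indicators of disjoint sets without changing either marginal of any $g_{\omega,s}J$ (compare [5]). Add one more function to make the sum equal to $1$. The families of nonnegative functions with sum $1$ and the given marginals form a weak-\* compact convex set, which has an extreme point.

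Suppose that this extreme point does not consist of indicators. Then two of its functions, and $J$, exceed some $\varepsilon>0$ on a set $E$ of positive measure. Identify $X$ and $X'$ with intervals as measure spaces. By Lebesgue's density theorem, $E$ contains four disjoint translates $E_0+(ia,jb)$, $i,j\in\{0,1\}$, of a set $E_0$ of positive measure. On these translates, add $\pm(-1)^{i+j}\varepsilon^2/J$ to one of the two functions and subtract it from the other. All marginals are preserved, which contradicts extremality. The claim follows.

We now have sets of edges $C_{\omega,s}$ of flux $\frac12|P_\omega|$. These sets and their reversals are all disjoint. The terminal points of $C_{\omega,s-1}$ and the initial points of $C_{\omega,s}$ have the same distribution. So, on the relevant face, the reversal of $C_{\omega,s-1}$ and the set $C_{\omega,s}$ form a pair $A,A'$ as in Lemma 8.

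Apply that lemma to every face, using disjoint one-sided neighbourhoods inside $W$. Only the resulting mirrors are installed, and $W$ itself is not. Since flux is preserved, all but an arbitrarily small measure of the rays in $C_{\omega,0}$ pass successively through $C_{\omega,1},C_{\omega,2},\dots$

Keep these trajectories and their reversals. If $\bar\omega$ is the reversed sequence, the kept trajectories following $\omega$ have measure arbitrarily close to
$$\tfrac12|P_\omega|+\tfrac12|P_{\bar\omega}|=|P_\omega|.$$
As the cells and the errors shrink, their end distribution converges to that of $P$. On bounded sets they become uniformly close to routes of $P$, so they eventually miss $K^{3\sigma/2}$.

Finally, add a finite union of cubes lying between $K^{\sigma/2}$ and $K^\sigma$, and delete the small mirrors that meet it. This does not affect the kept trajectories. ∎

The walls in Proposition 9 are opaque. We also need screens that transmit light and redirect it. We build them from long thin tubes. It is essential that the length of the tube in the next lemma does not depend on the prescribed rule.

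**Lemma 10.** *Let $c,\eta>0$ be small and let $L\ge L_0(c,\eta,d)$. Let $E$ be the set of inward unit vectors, based at the two ends of the tube $[0,1]^{d-1}\times[0,L]$, with $c\le|v_d|\le1-c$. Let $\alpha$ be a symmetric measure on $E\times E$ with marginals at most $(1-\eta)\mu$.*

*Then almost every pair $(e,e')$ can be joined by a random polygonal path in the tube that starts with $e$ and ends with the reversal of $e'$, in such a way that:*

- *the paths have boundedly many vertices, all on the side walls;*
- *the resulting measure on paths is reversible;*
- *the departures from the side walls have measure at most $\mu$.*

*Proof.* Let $\gamma_e$ be the ordinary billiard path through the tube starting with $e$. There is $H=H(c,d)\ge1$ such that $\gamma_e$ hits a side wall in every height interval of length $H$.

Choose a height $Z$ uniformly in $[H,L-H]$, independently of $(e,e')$. Follow $\gamma_e$ to its last wall point $x$ before it reaches height $Z$. Define $x'$ on $\gamma_{e'}$ in the same way. Our path follows $\gamma_e$ to $x$, takes a connector to $x'$, and then follows $\gamma_{e'}$ backwards.

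Consider an oriented billiard path through the tube, at height $z$. It is used as an initial part with density at most $1-\eta$ times the probability that $Z$ lies ahead of $z$. It is used as a final part with density at most $1-\eta$ times the complementary probability. So the initial and final parts together use at most $(1-\eta)\mu$.

To define the connector, call a point of a side wall *central* if its height is within $H$ of $Z$ and its distance from the other side walls is at least $1/4$. Choose independent uniform central points $y$ and $y'$ on the walls opposite to $x$ and $x'$ respectively. If they lie on different walls, use the connector $x,y,y',x'$. Otherwise insert between $y$ and $y'$ a uniform central point of the wall opposite to theirs.

By (8), $J\ge1/C$ on every connector edge, where $C=C(c,d)$. The wall hits of the paths $\gamma_e$ have bounded density with respect to area. A given hit is selected as $x$ with probability at most $H/(L-2H)$. A given point is central with probability at most $2H/(L-2H)$. Given $(e,e',Z)$, the central points are independent and have bounded densities.

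It follows that the pair of endpoints of each connector edge has density $O(1/L)$. The connectors therefore use at most $O(1/L)\mu$, which is at most $\eta\mu$ for large $L$. The construction is symmetric in $e$ and $e'$, so it is reversible. ∎

**Proposition 11.** *Let $P$ be a plan with traffic at most $(1-\eta)\lambda$. Suppose that, for some $h,c>0$, its vertices lie in $B_{1+\eta}\cap\{x_d\in h\mathbb Z\}$ and its directions satisfy $c\le|v_d|\le1-c$. By discarding arbitrarily little mass, and moving the routes and their end lines arbitrarily little, one can turn $P$ into a $W$-plan with $W\subset B_{1+3\eta}$.*

*Proof.* Call the sets $B_{1+2\eta}\cap\{x_d=jh\}$ *screens*, and declare every intersection of a route with a screen to be a vertex. Consecutive vertices then lie on adjacent screens. The traffic bound shows that the departures from the screens have measure at most $(1-\eta)\mu$.

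Fix $L=L_0(c/2,\eta/2,d)$, and let $\delta>0$ be small. Thicken each screen to a plate $|x_d-jh|\le\delta$. Pack the screen with grid cubes of side $(1+\delta)2\delta/L$. In each cube, take a concentric open cube of side $2\delta/L$, called an *opening*. Let $W$ be the part of the plates lying over the grid cubes but not over the openings. Thus $W$ is a union of thin-walled tubes, each similar to the tube of Lemma 10. As $\delta\to0$, the openings cover all but $o(1)$ of the area of the screens.

Move each endpoint of each edge vertically by $\delta$, towards the side of the screen on which that edge lies. Half-lines are translated. Discard the routes that have a vertex outside the openings or a half-line that now meets another plate. The first kind has mass $o(1)$ by the flux bound. The second has mass $o(1)$ by dominated convergence, since each original half-line has positive distance from the other screens.

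For bounded edges, the kernel (8) changes by a factor $1+O(\delta)$. For half-lines, flux is unchanged. The two kinds of edges occupy disjoint sets of departures, because only the bounded ones lead to another plate. So for small $\delta$ the departures from the plates have measure at most $(1-\eta/2)\mu$, and their directions satisfy $c/2\le|v_d|\le1-c/2$.

Each former vertex has become a gap between an entry into a tube and an exit from the same tube. For each tube, the pairs (entry, reversed exit) define a symmetric measure as in Lemma 10. Fill the gaps independently, using that lemma after rescaling. The result is a $W$-plan. ∎

## 6. Proof of Theorem 3

### Necessity

Let $G_k=\{x\in G:\operatorname{dist}(x,\partial G)>1/k\}$. For large $n$, the trajectories of $D_n$ avoid $G_k$, and their traffic is at most $\lambda$. So (1) holds for $\nu_{D_n}$ and $G_k$. Since $d_{F,G_k}$ is continuous on $\partial B\times\partial B$, it also holds for $\nu$ and $G_k$.

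By the Arzelà–Ascoli theorem and lower semicontinuity of length, $d_{F,G_k}$ increases to $d_{F,G}$. Monotone convergence gives (1).

### Sufficiency

Fix a compact set $K\subset G$ and a small $\sigma>0$ with $K^{5\sigma}\subset G$. Let $0<\eta<\sigma/10$.

**Step 1: duality.** This step is a continuous form of the metric criterion for multicommodity flows [6, 9].

Let $\mathcal P$ be the convex set of plans with end distribution $\nu$ whose routes avoid $K^{4\sigma}$, have first vertex $\operatorname{in}(\ell)$ and last vertex $\operatorname{out}(\ell')$, and have all vertices in $B$. Let $m_P$ be the traffic of the bounded edges. We claim that
$$\inf_{P\in\mathcal P}\int F\,dm_P\le\int_{B\times S}F\,d\lambda \tag{9}$$
for every positive continuous function $F$ on $B\times S$ that is even in $v$.

Extend $F$ homogeneously, and let
$$\hat F(x,w)=\inf\Big\{\sum_iF(x,w_i):\sum_iw_i=w\Big\}.$$
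This is a metric, and $\hat F\le F$.

Every Lipschitz path in $B\setminus G$ can be approximated by polygonal paths in $B\setminus K^{4\sigma}$ with the same ends, whose $F$-length exceeds the $\hat F$-length of the given path by arbitrarily little. To see this, inscribe a polygon with short edges and shrink it slightly into the interior of $B$. Replace each edge by a fine zigzag using a nearly optimal decomposition $w=\sum w_i$. Then reconnect the ends by short segments.

Do this for nearly shortest paths between all pairs of points of a fine finite net in $\partial B$. Join arbitrary boundary points to the net by short segments, weight the routes by $\nu$, and symmetrize under reversal. Inequality (1) for $\hat F$ then gives (9).

It follows that $\lambda|_{B\times S}$ lies in the weak closure of the convex set $\{m_P+m:P\in\mathcal P,\ m\ge0\}$. Otherwise the Hahn–Banach theorem gives a continuous function $F$ that strictly separates them. This function must be nonnegative. It can be made even, because $\lambda$ and all $m_P$ are even, and it can be made positive by adding a small constant. This contradicts (9).

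Passing to a subsequence, we obtain plans $P_n\in\mathcal P$ such that $m_{P_n}$ converges weakly to a measure that is at most $\lambda|_{B\times S}$.

**Step 2: smoothing.** Temporarily cut off the half-lines at $\partial B_3$, and count the new endpoints as vertices. Since $\nu$ has marginals $\mu$, the traffic outside $B$ is at most $\lambda$. So the full traffics converge weakly to a measure $m_\infty\le\lambda$.

Perturb the vertices independently, using noise with a continuous compactly supported density. Make the noise so small, depending on $n$, that the traffics still converge to $m_\infty$.

Next apply to each whole path an independent random rigid motion. Its distribution is fixed, with a continuous density supported very near the identity. Rigid motions act transitively on $\mathbb R^d\times S$, have compact stabilizers and preserve $\lambda$. So this averaging acts on traffics as an integral operator with a continuous kernel. The averaged densities therefore converge *uniformly* to the density of the average of $m_\infty$, which is at most $1$.

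Fix $n$ such that the traffic is at most $(1+\eta)\lambda$, and multiply the measure by $1-3\eta$. The traffic is now at most $(1-2\eta)\lambda$. We may assume that the vertices have moved by less than $\eta/2$.

For each number of vertices, their joint distribution has a continuous compactly supported density. Multiply it by a continuous reversal-invariant cutoff that vanishes whenever some edge has length less than $2c$ or has $|v_d|\notin[2c,1-2c]$. For small $c$ this loses mass less than $\eta$.

**Step 3: moving the vertices to parallel planes.** Let $q(a,b)$ be the density of the measure counting pairs of consecutive vertices. It is continuous and has compact support. In polar coordinates for $b-a$, the traffic density at $(x,v)$ is
$$\int_0^\infty\!\!\int_0^\infty q(x-sv,x+tv)(s+t)^{d-1}\,ds\,dt. \tag{10}$$

Round the last coordinate of every vertex to the nearest point of $h\mathbb Z$. On each pair of planes, consecutive vertices now have a density $q_h=h^2(q+o(1))$, uniformly as $h\to0$. For small $h$, all directions satisfy $c\le|v_d|\le1-c$. The same change of variables gives the new traffic density
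$$\frac1{v_d^2}\sum_{s,t}q_h(x-sv,x+tv)(s+t)^{d-1}.$$
The sum runs over those $s,t>0$ for which both points lie on the planes. These values have spacing $h/|v_d|\le h/c$. Up to a uniformly small error, the expression is therefore a Riemann sum for (10), and it converges uniformly to (10). For small $h$ the traffic is at most $(1-\eta)\lambda$.

Prolong the first and last edges to half-lines again. All remaining vertices lie in $B_{1+\eta}$. Outside this ball the traffic density is constant along rays, and inside $B_2$ it has not changed. So the bound $(1-\eta)\lambda$ holds everywhere.

We have obtained a plan that satisfies the hypotheses of Proposition 11 and avoids $K^{3\sigma}$. Its end distribution tends to $\nu$ as $\eta\to0$.

**Step 4: conclusion.** Propositions 11 and 9 give a body $D$ with $K^{\sigma/2}\subset D\subset B_{1+3\eta}$, and a set of lines meeting $D$ over which the distribution of $(\ell,\ell^+)$ is close to $\nu$. Shrink $D$ by the factor $1+3\eta$. The new body lies in $B$ and contains $K$.

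Its law dominates a measure close to $\nu$ and has the same total mass as $\nu$. So its law tends to $\nu$ as $\eta$ and the other errors tend to zero. Exhausting $G$ by compact sets and taking a diagonal sequence proves (i).

Finally, if $d\ge3$, join the components by thin rods inside $B$. The measure of the affected rays is at most the flux through the surfaces of the rods, which is arbitrarily small. So the bodies can be taken connected. ∎
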